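\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The distance between two contours spanning\\ a connected minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nitsche's bound on the distance between two contours in $\R^3$ that span a connected minimal surface, in terms of their diameters. For the distance between their convex hulls we find the optimal bound, which is given by the catenoid. For the distance between the contours themselves we lower Nitsche's constant from $3/2$ to $0.97$, and we show that the catenoid is not extremal. The upper bounds follow from a necessary and sufficient condition for two convex sets to be joined by a minimal surface.
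\end{abstract}

\noindent{\bf AMS subject classification:} 53A10, 49Q05, 52A40, 31B05.

\tableofcontents

\section{Introduction}\label{sec:intro}

Deciding how far apart two wires can be while a connected minimal surface still spans them is a classical question in the Plateau--Douglas problem. Given two contours $\Gamma_1,\Gamma_2\subset\R^3$, set
\[
r:=\dist(\Gamma_1,\Gamma_2),\qquad d_i:=\diam\Gamma_i,\qquad d:=\max\{d_1,d_2\}.
\]
In 1964 Nitsche \cite{Ni:64} proved that two Jordan curves bounding a minimal annulus satisfy
\begin{equation}\label{eq:nitsche}
r\le \tfrac32\, d .
\end{equation}
The model case is that of two equal coaxial circles. Let $T>0$ be the solution of $T\tanh T=1$, and put
\begin{equation}\label{eq:p}
p:=\sinh T=1.5088\ldots,\qquad 1/p=0.6627\ldots
\end{equation}
The circles bound a catenoid exactly when $r\le d/p$. This leaves a wide gap to \eqref{eq:nitsche}, and raises the problem of the best constant.

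For surfaces of any topological type, the standard obstruction is the cone theorem of Hildebrandt \cite{Hi:72}, made sharp by Osserman and Schiffer \cite{OsSc:75}: the two contours cannot lie in opposite nappes of the cone $\{x_1^2+x_2^2<p^2x_3^2\}$. Obstructions in terms of length can be found in \cite{OsSc:75,BeBr:14,Mi:22,To:26}. Much more is known when the contours lie in two parallel planes, say at distance $h$. In that case Rossman \cite[Corollary 4.1]{Ro:98} obtained $h\le d$. Recently Tkachev \cite[Corollary 7.5]{Tk:26} proved that $h$ is at most the largest distance at which two coaxial circles, with the same perimeters as the convex hulls of the contours, bound a catenoid. His proof integrates over the angle a differential inequality for the support functions of the horizontal sections of the surface. Once the contours leave the two planes, these sections meet the boundary and the inequality is lost. For general contours we know of no improvement of \eqref{eq:nitsche}.

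Here we consider arbitrary contours, and surfaces of arbitrary topological type, possibly branched or non-orientable (Definition \ref{def:surface}). We use the following notation. For $R_1,R_2>0$, $D(R_1,R_2)$ is the largest distance between the planes of two coaxial circles of radii $R_1,R_2$ that bound a catenoid. We also set
\[
h:=\dist(\conv\Gamma_1,\conv\Gamma_2),\qquad \kappa:=\sup\frac{r}{d},
\]
where the supremum is over all pairs of contours spanning a connected minimal surface. If $h>0$, it is the width of the widest slab separating the contours. Our first result gives the optimal form of Nitsche's inequality for this distance.

\begin{theorem}\label{teo:slab}
Suppose that $\Gamma_1,\Gamma_2$ span a connected minimal surface. Then
\begin{equation}\label{eq:slab}
h\le D\Big(\frac{d_1}{2},\frac{d_2}{2}\Big)\le\frac{d_1+d_2}{2p}.
\end{equation}
The first inequality is optimal for all $d_1,d_2>0$, and the second is an equality when $d_1=d_2$.
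\end{theorem}

It is then natural to expect that $\kappa=1/p$. This turns out to be false.

\begin{theorem}\label{teo:distance}
We have
\begin{equation}\label{eq:kappa}
\frac1p<\kappa\le\sqrt{\frac12+\frac1{p^2}}<0.97 .
\end{equation}
In particular, two contours spanning a connected minimal surface are always closer than the larger of their diameters. The strict lower bound is given by embedded minimal annuli whose contours are congruent analytic Jordan curves on a circular cylinder.
\end{theorem}

We do not determine the value of $\kappa$, and we do not expect the upper bound in \eqref{eq:kappa} to be optimal.

The upper bounds rest on a linear criterion. Let $\sigma_K(n):=\sup_{y\in K}\langle y,n\rangle$ be the support function of a bounded set $K\subset\R^3$. Let $\mathcal S$ be the class of continuous subharmonic functions on $\R^3$ that are positively homogeneous of degree one.

\begin{theorem}\label{teo:criterion}
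Let $K_1,K_2\subset\R^3$ be disjoint, nonempty, bounded, open convex sets. The following are equivalent:
\begin{itemize}
\item[(i)] some connected minimal surface spans contours $\Gamma_1\subset K_1$ and $\Gamma_2\subset K_2$;
\item[(ii)] there is $W\in\mathcal S$ with $W<\min\{\sigma_{K_1},\sigma_{K_2}\}$ on $\Sph$.
\end{itemize}
When they hold, the surface in {\rm (i)} can be taken of genus zero.
\end{theorem}

Let us describe the proofs. In Section \ref{sec:neck} we associate with a surface its \emph{neck function}. Its value at $n$ is the mountain pass level of the linear function $\langle\cdot,n\rangle$ along paths joining the two contours. The maximum principle prevents such a path from having to cross two passes in a row, and as a result the neck function is subharmonic (Proposition \ref{prop:neck}). This holds whatever the position of the contours, and it replaces the inequality for horizontal sections used in \cite{Tk:26}. The converse implication in Theorem \ref{teo:criterion} is proved in Section \ref{sec:converse}. In Section \ref{sec:upper} we symmetrize the neck function about an axis, which reduces the problem to a rotational one solved by the catenoid. Averaging over the angle is also the mechanism of \cite{Tk:26}, with the difference that we average at a fixed slope of the normal rather than at a fixed height. Finally, Section \ref{sec:lower} contains the lower bound: the two boundary circles of the critical catenoid are bent into saddles, and their distance increases at second order.

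\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Points of $\R^3$ are written $(x,z)$, with $x\in\R^2$ and $z\in\R$. We put $e_\theta:=(\cos\theta,\sin\theta)$ and $e_\theta^\perp:=(-\sin\theta,\cos\theta)$. A function on $\Sph$ is identified with its positively one-homogeneous extension. The symbol $\nabla$ denotes the gradient in $\R^3$.

\begin{definition}[\textbf{Spanning surfaces}]\label{def:surface}
A connected minimal surface is a continuous nonconstant map $X:M\to\R^3$, where $M$ is a compact connected surface with boundary, and $X$ is harmonic and weakly conformal with respect to a conformal structure on the interior of $M$. It spans the contours $\Gamma_1,\Gamma_2$ if the components of $\partial M$ can be divided into two nonempty families, with unions $\partial_1M$ and $\partial_2M$, such that $\Gamma_i=X(\partial_iM)$.
\end{definition}

No regularity is assumed at the boundary. We only consider contours with $d_1,d_2>0$. Recall that interior branch points are isolated, and that the normal line extends analytically across them. Unless $X(M)$ lies in a plane, the zeros of the differential of the Gauss map are isolated too.

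\subsection{Homogeneous harmonic functions}\label{subsec:hedgehog}
Let $W$ be positively one-homogeneous, and set $F(\theta,q):=W(e_\theta,-q)$. On $\Sph$ we have $\Delta W=(\Delta_{\Sph}+2)W$. At the point $(e_\theta,-q)$ we have
\begin{align}
\Delta W&=(1+q^2)F_{qq}-qF_q+F+F_{\theta\theta},\label{eq:laplacian}\\
\nabla W&=\big((F-qF_q)e_\theta+F_\theta e_\theta^\perp,\ -F_q\big).\label{eq:gradient}
\end{align}
We need the classical correspondence between such functions and minimal surfaces (see for instance \cite{RoTo:88}), in both directions.

\begin{itemize}
\item[(a)] Let $W$ be harmonic in the cone over a domain of $\Sph$. Then $X:=\nabla W$ is harmonic and weakly conformal on that domain. Indeed, its components are harmonic and homogeneous of degree zero, and $dX=\nabla^2W$ is symmetric and traceless on $n^\perp$.
\item[(b)] Let $y$ be an immersed interior point of a minimal surface $X$, with nonzero curvature and with normal $n_0$. For $n$ near $n_0$, the function $\langle X,n\rangle$ has a unique critical point $y(n)$ near $y$, and
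\[
f(n):=\langle X(y(n)),n\rangle
\]
is harmonic. Indeed $\nabla f=X(y(n))$. Hence $\nabla^2f$ vanishes on $n$, and on $n^\perp$ it is a multiple of the inverse of the Weingarten map, which is traceless.
\end{itemize}

The functions of $q$ alone that make \eqref{eq:laplacian} vanish are spanned by $q$ and
\begin{equation}\label{eq:phi}
\varphi(q):=\sqrt{1+q^2}-q\arsinh q,\qquad \varphi'(q)=-\arsinh q .
\end{equation}
By \eqref{eq:gradient}, $\varphi$ corresponds to the catenoid $|x|=\cosh z$. Its zeros are $\pm p$.

\section{The neck function}\label{sec:neck}

Let $X:M\to\R^3$ span $\Gamma_1,\Gamma_2$, and write $\ell_n:=\langle X,n\rangle$. Fix $\eps>0$. Choose disjoint closed collars $N_1,N_2$ of $\partial_1M,\partial_2M$, with smooth inner boundaries, such that $X(N_i)$ lies within distance $\eps$ of $\Gamma_i$. The closure $M_0$ of $M\setminus(N_1\cup N_2)$ is a compact subset of the interior of $M$.

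\begin{definition}[\textbf{The neck function}]
For $n\in\R^3$ we set
\[
W_\eps(n):=\sup\Big\{\min_\gamma\ell_n:\ \gamma\text{ a path in $M$ from $N_1$ to $N_2$}\Big\}.
\]
\end{definition}

This function is positively one-homogeneous, and Lipschitz with constant $\max|X|$. Looking at the endpoints of $\gamma$ gives
\begin{equation}\label{eq:Weps}
W_\eps(n)\le\min\{\sigma_{\Gamma_1}(n),\sigma_{\Gamma_2}(n)\}+\eps|n| .
\end{equation}
Let $E\subset\R^3$ be the union of the normal lines\footnote{These are regarded as lines through the origin. If $X(M)$ lies in a plane, $E$ is the normal line of that plane.} at those points of $M_0$ which are branch points or zeros of the differential of the Gauss map. Then $E$ is a finite union of lines.

\begin{lemma}[\textbf{Harmonic functions touching from below}]\label{lem:touch}
Let $n_0\notin E\cup\{0\}$. There is a harmonic function $f$, defined near $n_0$, such that $f\le W_\eps$ and $f(n_0)=W_\eps(n_0)$.
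\end{lemma}

\begin{proof}
Put $\ell:=\ell_{n_0}$, $m:=W_\eps(n_0)$ and $U:=\{\ell>m\}$. Since $n_0\notin E$, the harmonic function $\ell$ is not constant, and so it has no interior local maximum.

\smallskip
\textit{Step 1: Location of the pass.} By the maximum principle, every component of $U$ meets $\partial M$. By the definition of $m$, no component meets both $N_1$ and $N_2$. Thus $U$ is the disjoint union of two open sets $U_1,U_2$, where $U_i$ consists of the components that meet $N_i$.

Take paths from $N_1$ to $N_2$ on which the minimum of $\ell$ tends to $m$. After shortening them, we may assume that they lie in $M_0$. A subsequence of their images converges in the Hausdorff distance to a compact connected set $C\subset M_0\cap\{\ell\ge m\}$ that meets $N_1$ and $N_2$. As $\ell$ has no interior local maximum, $C\subset\overline U$. Hence the two closed sets $\over{\vphantom{U}}{}$\hspace{-0.5em}$\overline U_i\cup N_i$, $i=1,2$, cover $C$, and each of them meets $C$. They must have a common point $y\in C$.

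The open set $U_1$ is disjoint from $\overline U_2\cup N_2$, so $y\notin U_1$. Likewise $y\notin U_2$. Therefore $\ell(y)=m$. Since $y\in\overline U$, we may exchange the indices so that
\begin{equation}\label{eq:pass}
y\in\overline U_1,\qquad y\in\overline U_2\cup N_2 .
\end{equation}
Choose a conformal coordinate $\zeta=\xi+i\eta$ centred at $y$ in which $\ell=m+\operatorname{Re}\zeta^k$, with $k\ge1$. Near $y$, the set $U$ consists of $k$ sectors, and each lies in $U_1$ or in $U_2$. On the central ray of a sector we have $\ell=m+|\zeta|^k$.

\smallskip
\textit{Step 2: The case in which $n_0$ is not normal at $y$.} Here $k$ is also the order of vanishing of $X-X(y)$. Hence
\[
\ell_n-\ell_n(y)=\operatorname{Re}\zeta^k+O\big(|n-n_0|\,|\zeta|^k\big).
\]
By \eqref{eq:pass} there is a path that starts in $N_1$, runs in $U_1$, and arrives at $y$ along the central ray of a sector. If $y\in N_2$ we stop there. Otherwise we leave $y$ along the central ray of a sector contained in $U_2$, and continue in $U_2$ up to $N_2$. For $n$ near $n_0$, the minimum of $\ell_n$ on this path is attained at $y$. So we can take $f(n):=\langle X(y),n\rangle$.

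\smallskip
\textit{Step 3: The case in which $n_0$ is normal at $y$.} As $n_0\notin E$, the point $y$ is immersed and has nonzero curvature. Thus $k=2$ and $\ell=m+\xi^2-\eta^2$.

We claim that $y\in\overline U_2$. By \eqref{eq:pass} we may suppose that $y\in N_2$, so that $y$ lies on the smooth inner boundary of $N_2$. Every open half-plane whose boundary passes through the origin meets $\{|\xi|>|\eta|\}$. Hence $N_2$ meets one of the two sectors, which then lies in $U_2$. This proves the claim. Consequently one sector lies in $U_1$ and the other in $U_2$.

Fix a small square $|\xi|,|\eta|\le\delta$. We can join $N_1$ and $N_2$ to the two points $(\pm\delta,0)$, in a suitable order, by fixed paths in $U$. Let $n$ be close to $n_0$. On the square, $\ell_n$ is strictly concave in $\eta$, with maximum at a point $\eta_n(\xi)$ close to $0$. The function $\xi\mapsto\ell_n(\xi,\eta_n(\xi))$ is strictly convex, and its minimum is the critical value $f(n)$ of Section \ref{subsec:hedgehog}(b). Connect the curve $\eta=\eta_n(\xi)$ to the two fixed paths by short segments. Outside the curve, $\ell_n$ exceeds $m$ by a fixed positive amount, whereas $f(n)\to m$ as $n\to n_0$. So the minimum of $\ell_n$ on the resulting path is $f(n)$, and $W_\eps(n)\ge f(n)$.
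\end{proof}

\begin{prop}[\textbf{Existence of a subharmonic minorant}]\label{prop:neck}
If $\Gamma_1,\Gamma_2$ span a connected minimal surface, there is $W\in\mathcal S$ such that
\[
W\le\min\{\sigma_{\Gamma_1},\sigma_{\Gamma_2}\}\qquad\text{in }\R^3 .
\]
\end{prop}

\begin{proof}
Let $L_1,\dots,L_J$ be lines whose union contains $E\cup\{0\}$. By Lemma \ref{lem:touch}, $W_\eps$ satisfies the mean value inequality on small balls centred at any point outside these lines. Hence, for $\tau>0$, the function
\[
W_\eps+\tau\sum_{j=1}^J\log\dist(\cdot,L_j)
\]
is subharmonic in all of $\R^3$. Letting $\tau\to0$ gives $\Delta W_\eps\ge0$ in the sense of distributions, so $W_\eps\in\mathcal S$. These functions are equi-Lipschitz and vanish at the origin. Along a sequence $\eps\to0$ they converge locally uniformly to some $W\in\mathcal S$, and \eqref{eq:Weps} gives the conclusion.
\end{proof}

\section{Construction of a surface from a subharmonic minorant}\label{sec:converse}

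\begin{proof}[Proof of Theorem \ref{teo:criterion}]
If $\Gamma_i\subset K_i$, then $\sigma_{\Gamma_i}<\sigma_{K_i}$ on $\Sph$. So (i) implies (ii) by Proposition \ref{prop:neck}.

Assume (ii). Choose compact convex sets $K_i'\subset K_i$ whose support functions $s_i$ are smooth on $\Sph$ and satisfy $s_i>W$ there. Note that $\nabla s_i$ takes values in $K_i'$. Put $s:=\min\{s_1,s_2\}$ and $\mathcal L:=\Delta_{\Sph}+2$. Fix $C>0$ with $\mathcal Ls_i\le C$ for $i=1,2$.

\smallskip
\textit{Step 1: A penalized obstacle problem.} For $0<\delta<\min_{\Sph}(s-W)$ let $\beta(t):=C(1+t/\delta)^+$. We claim that there is $w$ with
\begin{equation}\label{eq:penal}
\mathcal Lw=\beta(w-s),\qquad W\le w\le s\qquad\text{on }\Sph .
\end{equation}
Set $\Lambda:=C/\delta$ and $\Phi(v):=(\Lambda+2)v-\beta(v-s)$. The map $\Phi$ preserves the order, and
\[
(\Lambda-\Delta_{\Sph})W\le\Phi(W),\qquad
\Phi(s)=(\Lambda+2)s-C\le(\Lambda-\Delta_{\Sph})s_i\quad(i=1,2).
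\]
Define $w_0:=W$ and $(\Lambda-\Delta_{\Sph})w_{j+1}=\Phi(w_j)$. Since $(\Lambda-\Delta_{\Sph})^{-1}$ also preserves the order, the sequence $(w_j)$ is nondecreasing and bounded above by $s$. Its limit solves \eqref{eq:penal}.

\smallskip
\textit{Step 2: The gradient map.} By \eqref{eq:penal} we have $0\le\mathcal Lw\le C$. So $w$ is bounded in $W^{2,4}(\Sph)\subset C^{1,1/2}(\Sph)$, independently of $\delta$. Let
\[
X:=\nabla w,\qquad E_i:=\{w\ge s_i-\delta\}\subset\Sph .
\]
The function $s_i-w$ is nonnegative, bounded in $C^{1,1/2}$, and at most $\delta$ on $E_i$. Taylor's formula then gives $|X-\nabla s_i|\le C'\delta^{1/3}$ on $E_i$, with $C'$ independent of $\delta$. We fix $\delta$ so small that $X(E_i)\subset K_i$ for $i=1,2$. Outside $E_1\cup E_2$ we have $\mathcal Lw=0$. There $X$ is harmonic and weakly conformal, by Section \ref{subsec:hedgehog}(a).

\smallskip
\textit{Step 3: Conclusion.} The set $E_1\cup E_2$ is not empty. Otherwise $w$ would be linear, and its gradient would belong to $K_1'\cap K_2'=\emptyset$. Choose compact smooth subsurfaces $G_i\subset X^{-1}(K_i)$, possibly empty, that contain $E_i$ in their interior. They are disjoint. The closure of $\Sph\setminus(G_1\cup G_2)$ has finitely many components, each a compact surface of genus zero with boundary.

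Suppose that no component has boundary meeting both $G_1$ and $G_2$. The maximum principle gives $X(\Sph)\subset K_1\cup K_2$. By connectedness we have, say, $X(\Sph)\subset K_1$. As $K_1,K_2$ are disjoint open convex sets, there is $n\in\Sph$ such that $\langle y,n\rangle>\sigma_{K_2}(n)$ for all $y\in K_1$. Then $w(n)=\langle X(n),n\rangle>s_2(n)$, which contradicts \eqref{eq:penal}. Hence some component has boundary meeting both $G_1$ and $G_2$. The restriction of $X$ to it is the required surface.
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{Symmetrization about an axis}
The function
\[
\omega(q):=\arsinh q-\frac{\sqrt{1+q^2}}{q}
\]
is an increasing bijection from each of $(-\infty,0)$ and $(0,+\infty)$ onto $\R$. Given $\lambda\in\R$, we denote by $q_2<0<q_1$ the two solutions of $\omega(q)=\lambda$. For $\lambda=0$ they are $\pm p$.

\begin{prop}[\textbf{Contours separated by a slab}]\label{prop:slab}
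Let $\Gamma_1\subset\{z\ge z_1\}$ and $\Gamma_2\subset\{z\le z_2\}$ span a connected minimal surface, and set
\[
\rho_i:=\frac1{2\pi}\int_0^{2\pi}\sigma_{\Gamma_i}(e_\theta,0)\,d\theta .
\]
Then, for every $\lambda\in\R$,
\begin{equation}\label{eq:linear}
z_1-z_2\le\frac{\rho_1}{q_1}+\frac{\rho_2}{|q_2|}.
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be given by Proposition \ref{prop:neck}, and define
\[
v(q):=\frac1{2\pi}\int_0^{2\pi}W(e_\theta,-q)\,d\theta .
\]
Using $W\le\sigma_{\Gamma_1}$ at $q_1$ and $W\le\sigma_{\Gamma_2}$ at $q_2$, we get
\begin{equation}\label{eq:vbound}
v(q_1)\le\rho_1-q_1z_1,\qquad v(q_2)\le\rho_2-q_2z_2 .
\end{equation}
Integrating \eqref{eq:laplacian} in $\theta$ and dividing by $(1+q^2)^{3/2}$ gives
\begin{equation}\label{eq:ode}
\Big(\frac{v'}{\sqrt{1+q^2}}\Big)'+\frac{v}{(1+q^2)^{3/2}}\ge0
\end{equation}
in the sense of distributions. In particular $v'$ has locally bounded variation.

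The function $\psi(q):=\varphi(q)+\lambda q=q(\lambda-\omega(q))$ satisfies \eqref{eq:ode} with equality. It is positive in $(q_2,q_1)$, and
\[
\psi(q_i)=0,\qquad \frac{\psi'(q_i)}{\sqrt{1+q_i^2}}=-\frac1{q_i}\qquad(i=1,2).
\]
Multiply \eqref{eq:ode} by $\psi$ and integrate by parts twice on $(q_2,q_1)$. This yields
\[
0\le\frac{v(q_1)}{q_1}+\frac{v(q_2)}{|q_2|},
\]
and \eqref{eq:linear} follows from \eqref{eq:vbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:slab}]
We first compute $D(R_1,R_2)$. As $\lambda$ runs over $\R$, the ratio $\sqrt{1+q_1^2}/\sqrt{1+q_2^2}$ takes every positive value. Choose $\lambda$ and $\alpha>0$ such that $R_i=\alpha\sqrt{1+q_i^2}$ for $i=1,2$. Consider the part of the catenoid $|x|=\alpha\cosh(z/\alpha)$ between the heights $\alpha\arsinh q_2$ and $\alpha\arsinh q_1$. Its boundary radii are $R_2$ and $R_1$. Since $\omega(q_1)=\omega(q_2)$, its height is
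\[
\alpha(\arsinh q_1-\arsinh q_2)=\frac{R_1}{q_1}+\frac{R_2}{|q_2|}.
\]
By \eqref{eq:linear}, no catenoid with these boundary radii is higher. Hence
\begin{equation}\label{eq:D}
D(R_1,R_2)=\min_{\lambda\in\R}\Big(\frac{R_1}{q_1}+\frac{R_2}{|q_2|}\Big)\le\frac{R_1+R_2}{p},
\end{equation}
with equality on the right when $R_1=R_2$.

Now let $\Gamma_1,\Gamma_2$ be as in the statement, with $h>0$. After a rigid motion they are as in Proposition \ref{prop:slab}, with $z_1-z_2=h$. Since
\[
\sigma_{\Gamma_i}(e_\theta,0)+\sigma_{\Gamma_i}(-e_\theta,0)\le d_i,
\]
we have $\rho_i\le d_i/2$. So \eqref{eq:slab} follows from \eqref{eq:linear} and \eqref{eq:D}. The catenoids above show that it is optimal.
\end{proof}

\begin{remark}[\textbf{Higher codimension}]
Theorem \ref{teo:slab} fails in $\R^5$. For $b>0$, the map
\[
(t,\theta)\mapsto\big(\sqrt{1+4b^2}\,t,\ \cosh t\;e_\theta,\ b\cosh 2t\;e_{2\theta}\big),\qquad |t|\le T,
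\]
is harmonic and conformal. If $2b\cosh2T\le\cosh T$, both contours have diameter $d=2\cosh T$. They lie in parallel hyperplanes at distance $2T\sqrt{1+4b^2}$, which is larger than $2T=d/p$.
\end{remark}

\subsection{From the convex hulls to the contours}
The next lemma combines the classical arguments of Carath\'eodory and Jung.

\begin{lemma}[\textbf{Comparison of $r$ and $h$}]\label{lem:hulls}
Let $\Gamma_1,\Gamma_2\subset\R^3$ be nonempty compact sets of diameter at most $d$. Then
\[
r^2\le h^2+\tfrac12d^2\quad\text{if }h>0,\qquad\qquad r^2\le\tfrac35d^2\quad\text{if }h=0 .
\]
\end{lemma}

\begin{proof}
Let $y$ be the point of $\conv\Gamma_1-\conv\Gamma_2$ nearest to the origin, so that $|y|=h$. Write
\[
y=\sum_{i=1}^k\alpha_ia_i-\sum_{j=1}^l\beta_jb_j,\qquad a_i\in\Gamma_1,\quad b_j\in\Gamma_2,
\]
where the weights are positive, $\sum\alpha_i=\sum\beta_j=1$, and $k+l$ is as small as possible. The $k+l-2$ vectors $a_i-a_1$ ($i\ge2$) and $b_j-b_1$ ($j\ge2$) are linearly independent. Otherwise we could vary the weights, keeping $y$ and the two sums fixed, until one weight vanishes. Thus $k+l\le5$.

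If $h>0$, then $\langle a_i-b_j,y\rangle\ge h^2$ for all $i,j$, and the average of these numbers with the weights $\alpha_i\beta_j$ is $h^2$. So they all equal $h^2$. The vectors above are then orthogonal to $y$, and $k+l\le4$.

Finally,
\begin{align*}
r^2&\le\sum_{i,j}\alpha_i\beta_j|a_i-b_j|^2
=h^2+\frac12\sum_{i,i'}\alpha_i\alpha_{i'}|a_i-a_{i'}|^2+\frac12\sum_{j,j'}\beta_j\beta_{j'}|b_j-b_{j'}|^2\\
&\le h^2+\frac{d^2}{2}\Big(2-\frac1k-\frac1l\Big)\le h^2+d^2\Big(1-\frac2{k+l}\Big).\qedhere
\end{align*}
\end{proof}

By Theorem \ref{teo:slab} we have $h\le d/p$. Since $3/5<1/2+1/p^2$, Lemma \ref{lem:hulls} gives the upper bound in \eqref{eq:kappa}.

\section{Lower bound}\label{sec:lower}

In this section $c:=\cosh T=\sqrt{1+p^2}$, so that $T=c/p$. The piece $|z|\le T$ of the catenoid $|x|=\cosh z$ has $d=2c$ and $r=2T$. We perturb the surface and cut it with the fixed cylinder $|x|=c$.

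\begin{theorem}[\textbf{Saddle-shaped contours}]\label{teo:saddle}
For every small $\eps>0$ there is an embedded minimal annulus, bounded by two congruent analytic Jordan curves on the cylinder $\{|x|=c\}$, such that
\begin{equation}\label{eq:saddle}
d_1=d_2=2c,\qquad r^2=4T^2+\frac{8\,(4p^4-3p^2-9)}{p^2}\,\eps^2+O(\eps^3).
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: The surface.} Define
\[
g(q):=2q^3+3q,\qquad k(q):=(1+q^2)^{3/2}(1+6q^2).
\]
A direct computation shows that
\[
(1+q^2)g''-qg'=3g,\qquad (1+q^2)k''-qk'=15k .
\]
Therefore the right-hand side of \eqref{eq:laplacian} vanishes for
\[
F(\theta,q):=\varphi(q)+\eps\,g(q)\cos2\theta+\eps^2\mu\,k(q)\cos4\theta .
\]
The constant $\mu$ will be chosen in Step 4. By Section \ref{subsec:hedgehog}(a), formula \eqref{eq:gradient} parametrizes a minimal surface. It depends analytically on $\eps$, and it is the catenoid for $\eps=0$. For small $\eps$, a part of it is thus a radial graph
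\[
\big\{(R(\vartheta,z)\,e_\vartheta,\ z):\ \vartheta\in\R/2\pi\mathbb Z,\ |z|\le T+1\big\},
\]
with $R$ analytic in $(\vartheta,z,\eps)$. Since $F(\theta+\pi/2,-q)=F(\theta,q)$, we have
\begin{equation}\label{eq:symmetry}
R(\vartheta+\pi/2,-z)=R(\vartheta,z).
\end{equation}

To expand $R$, fix $z$ and let $q$ solve $F_q(\theta,q)+z=0$. By \eqref{eq:gradient}, the section at height $z$ is parametrized by $ue_\theta+u_\theta e_\theta^\perp$, where $u(\theta,z)$ is the critical value of $q\mapsto F(\theta,q)+qz$. For $\eps=0$ the critical point is $\sinh z$, and $\varphi''(\sinh z)=-1/\cosh z$. Hence
\[
u=\cosh z+\eps g\cos2\theta+\eps^2\Big(\mu k\cos4\theta+\frac{\cosh z}{2}\,(g')^2\cos^22\theta\Big)+O(\eps^3),
\]
where $g,g',k$ are evaluated at $\sinh z$. The point of parameter $\theta$ has radius $\sqrt{u^2+u_\theta^2}$ and polar angle $\theta+\arctan(u_\theta/u)$. It follows that $R=u-u_\theta^2/(2u)+O(\eps^3)$, with both sides evaluated at the same angle. That is,
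\begin{equation}\label{eq:R}
\begin{aligned}
R(\vartheta,z)={}&\cosh z+\eps g\cos2\vartheta\\
&+\eps^2\Big(\mu k\cos4\vartheta+\frac{\cosh z}{2}(g')^2\cos^22\vartheta-\frac{2g^2}{\cosh z}\sin^22\vartheta\Big)+O(\eps^3).
\end{aligned}
\end{equation}

\smallskip
\textit{Step 2: The contours.} By the implicit function theorem, the equation $R(\vartheta,z)=c$ has analytic solutions $z=z_\pm(\vartheta)$ near $\pm T$. Our annulus is the part $z_-(\vartheta)\le z\le z_+(\vartheta)$ of the graph. Its contours are
\[
\Gamma_1:=\{(ce_\vartheta,z_+(\vartheta))\},\qquad \Gamma_2:=\{(ce_\vartheta,z_-(\vartheta))\}.
\]
Write $z_+=T+\eps a+\eps^2b+O(\eps^3)$, and put $G:=2p^2+3$. Then $g(p)=pG$ and $g'(p)=G+4p^2$. The terms of order $\eps$ in \eqref{eq:R} give $pa+g(p)\cos2\vartheta=0$. Those of order $\eps^2$ give
\[
pb+\frac c2\big(a+g'(p)\cos2\vartheta\big)^2-\frac{2g(p)^2}{c}\sin^22\vartheta+\mu k(p)\cos4\vartheta=0 .
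\]
Therefore
\begin{equation}\label{eq:ab}
\begin{aligned}
a&=-G\cos2\vartheta,\\
pb&=-8cp^4\cos^22\vartheta+\frac{2p^2G^2}{c}\sin^22\vartheta-\mu k(p)\cos4\vartheta .
\end{aligned}
\end{equation}
By \eqref{eq:symmetry} we have $z_-(\vartheta)=-z_+(\vartheta+\pi/2)$. So the contours are congruent, $z_\pm$ are $\pi$-periodic, and
\[
z_-=-T+\eps a-\eps^2b+O(\eps^3).
\]

\smallskip
\textit{Step 3: The diameters.} The function $z_+$ is $\pi$-periodic, with Lipschitz constant at most $C\eps$. For $|\delta|\le\pi$, the squared distance between the points of $\Gamma_1$ with angles $\vartheta$ and $\vartheta+\pi+\delta$ is therefore at most
\[
4c^2\cos^2(\delta/2)+C^2\eps^2\delta^2\le4c^2-\Big(\frac{4c^2}{\pi^2}-C^2\eps^2\Big)\delta^2 .
\]
It equals $4c^2$ when $\delta=0$. Hence $d_1=d_2=2c$ for small $\eps$.

\smallskip
\textit{Step 4: The distance.} The number $r^2$ is the minimum, over $\vartheta$ and $|\delta|\le\pi$, of
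\[
Q(\vartheta,\delta):=4c^2\sin^2(\delta/2)+\big(z_+(\vartheta+\delta)-z_-(\vartheta)\big)^2 .
\]
We have
\[
Q(\vartheta,\delta)\ge4T^2+\frac{4c^2}{\pi^2}\delta^2-C\eps|\delta|-C\eps^2,\qquad Q(\vartheta,0)\le4T^2+C\eps^2 .
\]
So the minimum in $\delta$ is attained at some $\delta=O(\eps)$. In this range, uniformly in $\vartheta$,
\[
Q=4T^2+c^2\delta^2+4T\eps\,a'(\vartheta)\,\delta+8T\eps^2b(\vartheta)+O(\eps^3).
\]
Minimizing in $\delta$, and using $T=c/p$ and \eqref{eq:ab}, we find $\min_\delta Q=4T^2+\eps^2P(\vartheta)+O(\eps^3)$, where
\begin{align*}
P&=\frac{8c}{p}\,b-\frac{4}{p^2}(a')^2\\
&=-64c^2p^2\cos^22\vartheta+16G^2\,\frac{p^2-1}{p^2}\,\sin^22\vartheta-\frac{8c\,k(p)}{p^2}\,\mu\cos4\vartheta .
\end{align*}
This is a constant plus a multiple of $\cos4\vartheta$. Since $k(p)\ne0$, we can choose $\mu$ so that the multiple vanishes. Then $P$ equals its mean value, namely
\[
\frac8{p^2}\Big((2p^2+3)^2(p^2-1)-4p^4(1+p^2)\Big)=\frac8{p^2}\,(4p^4-3p^2-9).
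\]
This proves \eqref{eq:saddle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:distance}]
The upper bound was proved in Section \ref{sec:upper}. Since $p^2>2$, we have $4p^4-3p^2-9>0$. For small $\eps$, the annuli of Theorem \ref{teo:saddle} therefore satisfy $r/d>T/c=1/p$, and hence $\kappa>1/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeBr:14} J. Bernstein and C. Breiner,
\emph{A variational characterization of the catenoid},
Calc. Var. Partial Differential Equations \textbf{49} (2014), 215--232.

\bibitem{Hi:72} S. Hildebrandt,
\emph{Maximum principles for minimal surfaces and for surfaces of continuous mean curvature},
Math. Z. \textbf{128} (1972), 253--269.

\bibitem{Mi:22} T. Miura,
\emph{A diameter bound for compact surfaces and the Plateau--Douglas problem},
arXiv:2010.02797.

\bibitem{Ni:64} J. C. C. Nitsche,
\emph{A necessary criterion for the existence of certain minimal surfaces},
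J. Math. Mech. \textbf{13} (1964), 659--666.

\bibitem{OsSc:75} R. Osserman and M. Schiffer,
\emph{Doubly-connected minimal surfaces},
Arch. Ration. Mech. Anal. \textbf{58} (1975), 285--307.

\bibitem{RoTo:88} H. Rosenberg and E. Toubiana,
\emph{Complete minimal surfaces and minimal herissons},
J. Differential Geom. \textbf{28} (1988), 115--132.

\bibitem{Ro:98} W. Rossman,
\emph{Minimal surfaces with planar boundary curves},
Kyushu J. Math. \textbf{52} (1998), 209--225; arXiv:0804.4200.

\bibitem{Tk:26} V. G. Tkachev,
\emph{Support functions of sections of $p$-minimal tubes},
arXiv:2611.29625.

\bibitem{To:26} P. M. Topping,
\emph{Sharp diameter estimates via integral geometry},
arXiv:2610.34367.

\end{thebibliography}
\end{document}
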